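\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf The Gaussian Product Inequality\\ with a Remainder and for Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the strong Gaussian product inequality holds with a dimension-free remainder: for any centered Gaussian vector with correlations $\rho_{ij}$ and any $\alpha_j>0$,
$$
\E\Big[\prod_j|X_j|^{\alpha_j}\Big]\ge\prod_j\Big(1+\frac{\sum_{i\ne j}\alpha_i\rho_{ij}^2}{1+\alpha_j}\Big)^{c\alpha_j}\E[|X_j|^{\alpha_j}],
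$$
where $c>0$ is an absolute constant. The remainder is of optimal order for every tight frame with equal exponents. We also find the exact minimum of $\E[\prod_j|P_j(X_j)|^{\alpha_j}]$ over all correlation matrices and all monic polynomials of given degrees. For equal exponents $p\ge1$, this minimum is unchanged when terms of lower degree are added to the product. The analogous inequality for arbitrary polynomials in several variables is shown to be false.
\end{abstract}

\section{Introduction and main results}

Many Gaussian inequalities compare a random vector with the vector that has the same marginals and independent coordinates. One of them is the Gaussian product inequality: for a centered Gaussian vector $(X_1,\dots,X_d)$,
\begin{equation}\label{GPI}
\E\Big[\prod_{j=1}^d|X_j|^{\alpha_j}\Big]\ge\prod_{j=1}^d\E[|X_j|^{\alpha_j}],\qquad \alpha_1,\dots,\alpha_d>0.
\end{equation}
Frenkel \cite{Fr} conjectured it for $\alpha_j=2m$, in connection with the real linear polarization problem, and proved it for $m=1$. The general form was proposed by Li and Wei \cite{LW}. Lan, Hu and Sun \cite{LHS} settled the case $d=3$, $\alpha_j=2m$, and Herry, Malicet and Poly \cite{HMP} treated all even exponents for $d=3$. In 2026, Ouimet and Greaves \cite{OG} proved (\ref{GPI}) in full, with equality only for independent coordinates. Mart\'inez and Ortega-Moreno, who had solved the polarization problem in \cite{MO1}, then extended (\ref{GPI}) to completely monotone functions of $X_j^{-2}$ \cite{MO2}. Wang \cite{Wa} proved its Wishart analogue.

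These results leave two questions. The first is how much is gained in (\ref{GPI}) when the coordinates are correlated. Hu, Zhao and Zhou \cite{HZZ} answered this for $d=2$ and asked about $d=3$ \cite[Remark 4.3]{HZZ}. The second concerns polynomials. Malicet, Nourdin, Peccati and Poly \cite{MNPP} proved a product inequality for squares of Hermite polynomials, which is not covered by (\ref{GPI}) or by \cite{MO2}. One would like a theorem that contains both their inequality and (\ref{GPI}). We answer both questions for all dimensions and all positive exponents.

In what follows, $Z$ is a standard Gaussian variable. Gaussian vectors are real and have positive variances, but their correlation matrix $R=(\rho_{ij})$ may be singular.

\begin{thm}\label{main1}
There is an absolute constant $c>0$ with the following property. Let $(X_1,\dots,X_d)$ be a centered Gaussian vector, let $\alpha_1,\dots,\alpha_d>0$, and put $s_j=\sum_{i\ne j}\alpha_i\rho_{ij}^2$. Then
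\begin{equation}\label{rem}
\E\Big[\prod_{j=1}^d|X_j|^{\alpha_j}\Big]\ge\prod_{j=1}^d\Big(1+\frac{s_j}{1+\alpha_j}\Big)^{c\alpha_j}\E[|X_j|^{\alpha_j}].
\end{equation}
If all the exponents are equal and $R^2=\lambda R$ for some $\lambda$, then the reverse inequality holds with $3/2$ in place of $c$.
\end{thm}

For the exponents considered in \cite{Fr,LHS}, (\ref{rem}) gives
$$
\E[X_1^{2m}\cdots X_d^{2m}]\ge\prod_{j=1}^d\Big(\sum_{i=1}^d\rho_{ij}^2\Big)^{cm}\E[X_j^{2m}].
$$
The condition $R^2=\lambda R$ says that $R$ is the Gram matrix of a tight frame of unit vectors, and such frames exist for every rational $\lambda\ge1$. So (\ref{rem}) is optimal up to the value of $c$, uniformly in the dimension, the common exponent and the strength of the correlations. Our value of $c$ is extremely small, and we do not know the best one. Proposition \ref{explicit} gives a companion bound with the constant $1/32$.

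For $k\in\mathbb N$ and $\alpha>0$, define
$$
\tau(k,\alpha)=\min\{\E[|P(Z)|^\alpha]:\ P\mbox{ is a real monic polynomial of degree }k\}.
$$

\begin{thm}\label{main2}
Let $(X_1,\dots,X_d)$ be a centered Gaussian vector with unit variances, let $\alpha_j>0$, and let $P_j$ be a real monic polynomial of degree $k_j\ge1$. Then
\begin{equation}\label{poly}
\E\Big[\prod_{j=1}^d|P_j(X_j)|^{\alpha_j}\Big]\ge\prod_{j=1}^d\tau(k_j,\alpha_j).
\end{equation}
The minimum $\tau(k,\alpha)$ is attained by exactly one polynomial $T_{k,\alpha}$. Equality holds in (\ref{poly}) if and only if $X_1,\dots,X_d$ are independent and $P_j=T_{k_j,\alpha_j}$ for all $j$.
\end{thm}

By uniqueness and symmetry, $T_{1,\alpha}(t)=t$. Hence the case $k_j=1$ contains (\ref{GPI}) and shows that arbitrary means may be added on its left side. Since $T_{k,2}$ is the Hermite polynomial of degree $k$, the case $\alpha_j=2$ contains \cite[Theorem 1.1]{MNPP}.

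Our starting point is the change of variables and the orthogonal matrix of Ouimet and Greaves \cite{OG}. For Theorem \ref{main1}, we use more columns of this matrix to compute fourth moments, and we combine them with an entropy estimate and a random translation. For Theorem \ref{main2}, we apply their construction to families of parallel hyperplanes and identify its one-dimensional case with the extremal problem for $\tau(k,\alpha)$.

Section 2 constructs the resulting coupling and establishes its properties. Section 3 proves the two theorems and an extension that allows terms of lower degree (Theorem \ref{ext}). It ends with a counterexample for general polynomials in several variables (Proposition \ref{counter}).

\section{Moment identities and inequalities for a coupling}

Let $v_1,\dots,v_d$ be linearly independent unit vectors in $\R^d$ with $\ip{v_i}{v_j}=\rho_{ij}$. Let $P_j(t)=\prod_{l=1}^{k_j}(t-r_{jl})$ with $r_{j1}<\dots<r_{jk_j}$, and put
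$$
f(x)=\prod_{j=1}^d|P_j(\ip{v_j}{x})|^{\alpha_j}.
$$
We write $\varphi$ for the standard Gaussian density in any dimension.

For a pair $\iota=(j,l)$, set $v_\iota=v_j$, $\alpha_\iota=\alpha_j$ and $\ell_\iota(x)=\ip{v_j}{x}-r_{jl}$. The hyperplanes $\{\ell_\iota=0\}$ cut $\R^d$ into $\prod_j(k_j+1)$ open chambers. Let $\mathcal S$ be the family of sets of pairs that contain at most one pair $(j,l)$ for each $j$. It also has $\prod_j(k_j+1)$ elements. For $S\in\mathcal S$, let $\Delta_S>0$ be the Gram determinant of $(v_\iota)_{\iota\in S}$, with $\Delta_\emptyset=1$. Given numbers $a_\iota>0$, define
$$
w_\iota(x)=\frac{a_\iota}{\ell_\iota(x)},\quad \Phi(x)=x-\sum_\iota w_\iota(x)v_\iota,\quad J(x)=\det\Big(I+\sum_\iota\frac{a_\iota v_\iota v_\iota^T}{\ell_\iota(x)^2}\Big),
$$
and write $w_S=\prod_{\iota\in S}w_\iota$, $a_S=\prod_{\iota\in S}a_\iota$.

The next lemma and its proof are taken from \cite{OG}, where $P_j(t)=t$. The case $S=S'=\emptyset$ goes back to Aomoto and Forrester \cite{AF}; see also \cite{MO1,MO2}.

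\begin{lem}\label{orth}
The map $\Phi$ is a diffeomorphism from each chamber onto $\R^d$, with Jacobian $J$. For $y\in\R^d$ and $S,S'\in\mathcal S$,
$$
\sum_{x\in\Phi^{-1}(y)}\frac{w_S(x)w_{S'}(x)}{J(x)}=\delta_{SS'}\frac{a_S}{\Delta_S}.
$$
\end{lem}

\pf On each chamber, $\frac12|x-y|^2-\sum a_\iota\log|\ell_\iota(x)|$ is strictly convex and tends to $+\infty$ at the boundary and at infinity. Its gradient is $\Phi(x)-y$ and its Hessian has determinant $J>0$. This proves the first assertion.

For $x,x'\in\Phi^{-1}(y)$, let $M=I+\sum_\iota a_\iota v_\iota v_\iota^T/(\ell_\iota(x)\ell_\iota(x'))$. Then $M(x-x')=\Phi(x)-\Phi(x')=0$, so $\det M=\delta_{xx'}J(x)$. By the Cauchy--Binet formula,
$$
\det M=\sum_{S\in\mathcal S}\frac{\Delta_S}{a_S}w_S(x)w_S(x').
$$
Thus the square matrix with entries $(\Delta_S/(a_SJ(x)))^{1/2}w_S(x)$ has orthonormal rows. Its columns are then orthonormal too. \qed

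We now make the parameters random. Let the $a_\iota$ be independent, with Gamma densities $t^{\alpha_\iota-1}e^{-t}/\Gamma(\alpha_\iota)$, and let $y$ be an independent standard Gaussian vector. Given $(a,y)$, choose $x\in\Phi^{-1}(y)$ with probability $1/J(x)$, and put $w_\iota=w_\iota(x)$. Then
\begin{equation}\label{rel}
x=y+\sum_\iota w_\iota v_\iota,\qquad w_\iota\ell_\iota(x)=a_\iota,\qquad \E[w_Sw_{S'}\mid a,y]=\delta_{SS'}\frac{a_S}{\Delta_S}.
\end{equation}
Given $a$, the density of $x$ is $\varphi(\Phi(x))$. Substituting $a_\iota=w_\iota\ell_\iota(x)$ and expanding $|x-\sum w_\iota v_\iota|^2$, we find that $(x,w)$ has the density
\begin{equation}\label{dens}
\pi(x,w)=f(x)\varphi(x)\kappa(x,w)\exp\Big\{\sum_\iota r_\iota w_\iota-\frac12\Big|\sum_\iota w_\iota v_\iota\Big|^2\Big\},
\end{equation}
where
$$
\kappa(x,w)=\prod_\iota\frac{|w_\iota|^{\alpha_\iota-1}}{\Gamma(\alpha_\iota)}1_{\{w_\iota\ell_\iota(x)>0\}}.
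$$

\subsection{The one-dimensional case: $d=1$}

Fix $k\in\mathbb N$ and $\alpha>0$. The functional $P\mapsto\E[|P(Z)|^\alpha]$ is continuous, homogeneous and positive on nonzero polynomials of degree at most $k$. Hence the minimum $\tau(k,\alpha)$ is attained. Let $T$ be any minimizer.

\begin{lem}\label{simple}
The polynomial $T$ has $k$ distinct real zeros $z_1<\dots<z_k$.
\end{lem}

\pf Replacing all zeros by their real parts would strictly decrease $|T|$ if some zero were not real. So the zeros are real. Suppose that $z$ is a zero of multiplicity $n\ge2$, and let $\beta=n\alpha$. Write $|T(z+t)|^\alpha\varphi(z+t)=|t|^\beta g(t)$, where $g$ is continuous and rapidly decreasing, and $g(0)>0$. Replacing a factor $(t-z)^2$ of $T$ by $(t-z)^2-\varepsilon^2$ changes $\E[|T(Z)|^\alpha]$ by
$$
A(\varepsilon)=\int_\R\psi(t/\varepsilon)|t|^\beta g(t)\,dt,\qquad \psi(u)=|1-u^{-2}|^\alpha-1.
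$$
The function $\psi$ is positive for $|u|<2^{-1/2}$ and negative for $|u|>2^{-1/2}$. Moreover, $\psi(u)|u|^\beta$ is locally bounded, and $u^2\psi(u)\to-\alpha$ as $|u|\to\infty$. We show that $A(\varepsilon)<0$ for small $\varepsilon$, a contradiction.

\emph{Case 1:} $\beta\ge1$. The set $\{|t|\le\varepsilon\}$ contributes $O(\varepsilon^{1+\beta})$. By Fatou's lemma, the remaining contribution, divided by $\varepsilon^2$, has upper limit at most $-\alpha\int|t|^{\beta-2}g(t)\,dt$. This is negative, and equals $-\infty$ when $\beta=1$.

\emph{Case 2:} $\beta<1$. By dominated convergence, $\varepsilon^{-1-\beta}A(\varepsilon)$ tends to $2g(0)\int_0^\infty\psi(u)u^\beta du$. The substitution $u\mapsto1/u$ on $[1/M,1]$ gives
$$
\int_{1/M}^M|u-1/u|^\alpha du=\int_1^M(u-1/u)^\alpha(1+u^{-2})\,du=\int_0^{M-1/M}u^\alpha du.
$$
Since $\alpha<1$, letting $M\to\infty$ yields $\int_0^\infty\psi(u)u^\alpha du=0$. Therefore
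$$
\int_0^\infty\psi(u)u^\beta du=\int_0^\infty\psi(u)u^\alpha\big(u^{\beta-\alpha}-2^{-(\beta-\alpha)/2}\big)du<0.
$$
\qed

\begin{lem}\label{const}
For every $t\notin\{z_1,\dots,z_k\}$, the integral
$$
C(t)=\int_{\R^k}\prod_{l=1}^k\frac{|w_l|^{\alpha-1}}{\Gamma(\alpha)}1_{\{w_l(t-z_l)>0\}}\exp\Big\{\sum_lz_lw_l-\frac12\Big(\sum_lw_l\Big)^2\Big\}dw
$$
equals $1/\tau(k,\alpha)$. In the coupling with $d=1$ and $P_1=T$, the variable $x$ has density $|T|^\alpha\varphi/\tau(k,\alpha)$.
\end{lem}

\pf By (\ref{dens}), $x$ has density $C|T|^\alpha\varphi$. The function $C$ is constant, hence finite, on each of the $k+1$ intervals determined by the zeros. Let $C_0$ be its value on $(-\infty,z_1)$.

Since $\alpha>0$, the variable $1/(x-z_l)=w_l/a_l$ is integrable, and it has mean zero by (\ref{rel}). Differentiating $\E[|T(Z)|^\alpha]$ with respect to $z_l$ at the minimum gives $\int|T|^\alpha\varphi/(t-z_l)\,dt=0$ as well. The polynomials $T(t)/(t-z_l)$ span all polynomials of degree less than $k$. Hence, for every such polynomial $q$,
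$$
\int_{z_1}^\infty(C-C_0)\frac qT|T|^\alpha\varphi\,dt=0.
$$
The step function $(C-C_0)\operatorname{sgn}T$ can change sign on $(z_1,\infty)$ only at $z_2,\dots,z_k$. So we can choose $q$, equal up to sign to a product of some of the factors $t-z_2,\dots,t-z_k$, for which the integrand is nonnegative. It follows that $C=C_0$. Finally, $C_0\tau(k,\alpha)=1$ because $C|T|^\alpha\varphi$ is a probability density. \qed

\subsection{The linear case: $P_j(t)=t$}

Here the indices are simply $j=1,\dots,d$. Put
$$
\cR=\frac{\int f\varphi\,dx}{\prod_j\E[|Z|^{\alpha_j}]},\qquad b_j=1+\alpha_j,\qquad V_j=b_j+s_j=1+\sum_{i=1}^d\alpha_i\rho_{ij}^2.
$$
We add a random translation to the coupling. Let $\Sigma$ be positive semidefinite, and let $y=\theta+G$, where $\theta\sim N(0,\Sigma)$, $G\sim N(0,I)$ and $a$ are independent. Then (\ref{rel}) holds with conditioning on $(\theta,a,y)$. Given $\theta$, the density of $(x,w)$ is $\pi(x,w)e^{\ip\theta y-|\theta|^2/2}$, where $y=x-\sum w_jv_j$. Define
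$$
\eta_j=\frac1{\alpha_j}\E[w_j^2\mid\theta,x,w_1,\dots,w_{j-1}],\qquad D_j=-\E[\log\eta_j].
$$
We take Borel versions of the $\eta_j$ with values in $(0,\infty)$. Since $\E[\eta_j]=1$, we have $D_j\ge0$. The following estimate is a form of the chain rule for relative entropy.

\begin{lem}\label{entropy}
We have $\sum_j\alpha_jD_j\le2\log\cR+\tr\Sigma$.
\end{lem}

\pf By the duplication formula, for all $\eta>0$,
$$
\int_0^\infty\frac{t^{\alpha-1}}{\Gamma(\alpha)}\eta^{-\alpha/2}e^{-t^2/(2\eta)}dt=\frac1{\E[|Z|^\alpha]}.
$$
Integrating in the order $w_d,\dots,w_1$, we get for every $\theta$
$$
\cR=\iint f\varphi\kappa\prod_j\eta_j^{-\alpha_j/2}e^{-w_j^2/(2\eta_j)}\,dw\,dx.
$$
Hence $\cR=\E[e^Y]$, where
$$
Y=\frac12\Big|\sum_jw_jv_j\Big|^2-\sum_j\frac{w_j^2}{2\eta_j}-\ip\theta y+\frac{|\theta|^2}2-\sum_j\frac{\alpha_j}2\log\eta_j.
$$
By (\ref{rel}) and the definition of $\eta_j$, the first two terms have means $\frac12\sum\alpha_j$ and $-\frac12\sum\alpha_j$. The next two together have mean $-\frac12\tr\Sigma$. Now apply Jensen's inequality. \qed

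We bound $D_j$ from below by exhibiting a variable correlated with $\eta_j$.

\begin{lem}\label{test}
Let $b,\mu,K>0$, and let $\eta>0$ and $F$ be random variables with
$$
\E[\eta]=1,\quad \E[F]=\mu,\quad \E[\eta F]=0,\quad \E[\eta F^2]=b\mu,\quad \E[F^2]\le K\mu.
$$
Then $D=-\E[\log\eta]$ satisfies $D\ge\mu/(\sqrt K+\sqrt b)^2$. If $K=L(b+\mu)$ with $L\ge1$, then
$$
D\ge\frac{\log(1+\mu/b)}{288L^2}.
$$
\end{lem}

\pf We have $D=\E[\eta-1-\log\eta]\ge\E[(1-\sqrt\eta)^2]$. By the Cauchy--Schwarz inequality,
$$
\mu=\E[(1-\sqrt\eta)(1+\sqrt\eta)F]\le\sqrt D\,(\sqrt{K\mu}+\sqrt{b\mu}),
$$
which is the first assertion.

Let $K=L(b+\mu)$ and $u=\mu/b$. The first assertion gives $D\ge u/(4L(1+u))$, which suffices if $u\le1$. If $u>1$, then $D\ge1/(8L)$, and the Paley--Zygmund inequality gives $\mathbf P(F\ge\mu/2)\ge\mu/(4K)\ge1/(8L)$. We may assume $D<\infty$. The variable $\eta(1+F^2/(b\mu))$ has mean $2$, so by Jensen's inequality
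$$
9LD\ge D+\log2\ge\E\Big[\log\Big(1+\frac{F^2}{b\mu}\Big)\Big]\ge\frac{\log(1+u/4)}{8L}\ge\frac{\log(1+u)}{32L}.
$$
\qed

For $i\ne k$, define the unit vector $e_{ik}=(v_k-\rho_{ik}v_i)/\sqrt{1-\rho_{ik}^2}$, and put
$$
N_i=\sum_{k\ne i}\alpha_k\rho_{ik}^2\,e_{ki}e_{ki}^T.
$$
The matrix $N_i$ is positive semidefinite and $\tr N_i=s_i$.

\begin{lem}\label{moments}
Fix $j$ and let $F=\ip{v_j}{x}h$, where $h$ and $\mu$ are given by one of the following.

(i) $h=\ip{v_j}\theta$ and $\mu=\ip{v_j}{\Sigma v_j}$.

(ii) $\Sigma=0$, $h=\sum_{i\in B}\rho_{ij}w_i$ and $\mu=\sum_{i\in B}\alpha_i\rho_{ij}^2$, where $\emptyset\ne B\subset\{1,\dots,j-1\}$.

\noindent Then $\E[F]=\mu$, $\E[\eta_jF]=0$ and $\E[\eta_jF^2]=b_j\mu$. In case (i), $\E[F^2]=\mu(3\mu+V_j)$. In case (ii),
$$
\E[F^2]\le\mu\Big(5V_j+4\max_{i\in B}\ip{v_j}{N_iv_j}\Big).
$$
\end{lem}

\pf In both cases, $F$ is a function of $\theta,x,w_1,\dots,w_{j-1}$, and $w_j\ip{v_j}x=a_j$. So (\ref{rel}) gives
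$$
\alpha_j\E[\eta_jF]=\E[a_jw_jh]=0,\qquad \alpha_j\E[\eta_jF^2]=\E[a_j^2h^2]=\alpha_j(1+\alpha_j)\mu.
$$
In case (i), (\ref{rel}) shows that, given $\theta$, the variable $\ip{v_j}x$ has mean $h$ and variance $V_j$. This gives $\E[F]$ and $\E[F^2]$.

In case (ii), write $v_j=\rho_{ij}v_i+(v_j-\rho_{ij}v_i)$ and use (\ref{rel}) to get
$$
\ip{v_j}xw_i=\rho_{ij}a_i+\ip{v_j-\rho_{ij}v_i}yw_i+\sum_{k\ne i}\sqrt{1-\rho_{ik}^2}\,\ip{v_j}{e_{ik}}w_iw_k.
$$
Multiply by $\rho_{ij}$ and sum over $i\in B$. Given $(a,y)$, the variables $1$, $w_i$ and $w_iw_k$ $(i<k)$ are orthogonal, with second moments $1$, $a_i$ and $a_ia_k/(1-\rho_{ik}^2)$. Hence $\E[F]=\mu$. The terms of degree $0$ and $1$ in $w$ contribute
$$
\mu^2+\sum_{i\in B}\alpha_i\rho_{ij}^4+\sum_{i\in B}\alpha_i\rho_{ij}^2(1-\rho_{ij}^2)=\mu^2+\mu\le\mu V_j
$$
to $\E[F^2]$. Each product $w_iw_k$ occurs at most twice, so the terms of degree $2$ contribute at most
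$$
2\sum_{i\in B}\alpha_i\rho_{ij}^2\sum_{k\ne i}\alpha_k\ip{v_j}{e_{ik}}^2.
$$
Finally, $e_{ik}=\sqrt{1-\rho_{ik}^2}\,v_k-\rho_{ik}e_{ki}$, so the inner sum is at most $2V_j+2\ip{v_j}{N_iv_j}$. \qed

These lemmas already give an explicit remainder.

\begin{pro}\label{explicit}
For every correlation matrix and all positive exponents,
$$
\log\cR\ge\frac1{32}\sum_{i<j}\frac{\alpha_i\alpha_j\rho_{ij}^2}{\max(V_i,V_j)}.
$$
\end{pro}

\pf By continuity, we may assume that $R$ is nonsingular. Label the coordinates so that $V_1\le\dots\le V_d$, and use Lemma \ref{moments}(ii) with $B=\{1,\dots,j-1\}$. For $i\in B$ we have $\ip{v_j}{N_iv_j}\le s_i\le V_j$. Lemma \ref{test} with $K=9V_j$ gives $D_j\ge\sum_{i<j}\alpha_i\rho_{ij}^2/(16V_j)$, and Lemma \ref{entropy} completes the proof. \qed

\section{Proofs of Theorems \ref{main1} and \ref{main2} and extension}

\noindent{\bf Proof of Theorem \ref{main1}.} By scaling and continuity, it suffices to prove (\ref{rem}) for unit variances and nonsingular $R$. Put
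$$
u_j=\frac{s_j}{b_j},\qquad \cE=\sum_j\alpha_j\log(1+u_j).
$$
We have to show that $\log\cR\ge c\,\cE$. Define $\Lambda$ by $\log(1+\Lambda)=28800$, let $H=\{i:u_i>\Lambda\}$, and set
$$
\Sigma=\sum_{i\in H}\alpha_iv_iv_i^T+\frac1{2\Lambda}\sum_{i\notin H,\ \alpha_i\ge1}N_i,\qquad q_j=\ip{v_j}{\Sigma v_j}.
$$
For $i\in H$ we have $\alpha_i\le\alpha_i\log(1+u_i)/\log(1+\Lambda)$. For $i\notin H$ with $\alpha_i\ge1$, concavity of the logarithm gives
$$
\frac{\tr N_i}{2\Lambda}=\frac{b_iu_i}{2\Lambda}\le\frac{\alpha_iu_i}\Lambda\le\frac{\alpha_i\log(1+u_i)}{\log(1+\Lambda)}.
$$
Thus $\tr\Sigma\le\cE/28800$. We split the indices with $s_j>0$ into two classes, and denote their contributions to $\cE$ by $\cE_1$ and $\cE_2$.

\emph{Case 1:} $q_j\ge s_j/2$. Use the coupling translated with this $\Sigma$, and Lemma \ref{moments}(i). Since $3q_j+V_j\le5(b_j+q_j)$, Lemma \ref{test} applies with $L=5$ and gives
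$$
D_j\ge\frac{\log(1+q_j/b_j)}{7200}\ge\frac{\log(1+u_j)}{14400}.
$$
By Lemma \ref{entropy},
\begin{equation}\label{E1}
\cE_1\le14400\,(2\log\cR+\tr\Sigma)\le28800\log\cR+\frac\cE2.
\end{equation}

\emph{Case 2:} $q_j<s_j/2$. For every $i\notin H$,
\begin{equation}\label{Ni}
\ip{v_j}{N_iv_j}\le2\Lambda V_j.
\end{equation}
Indeed, the left side is at most $2\Lambda q_j$ if $\alpha_i\ge1$, and at most $s_i\le2\Lambda$ if $\alpha_i<1$. Moreover, $\sum_{i\in H}\alpha_i\rho_{ij}^2\le q_j<s_j/2$. So at least one of the sums
$$
\sum_{i<j,\ i\notin H}\alpha_i\rho_{ij}^2,\qquad \sum_{i>j,\ i\notin H}\alpha_i\rho_{ij}^2
$$
is at least $s_j/4$. Suppose that the first one is, and call it $\mu$. Use the untranslated coupling and Lemma \ref{moments}(ii) with $B=\{i<j:i\notin H\}$. By (\ref{Ni}) and $V_j\le4(b_j+\mu)$, Lemma \ref{test} applies with $L=4(5+8\Lambda)$ and gives
$$
D_j\ge\frac{\log(1+u_j)}{1152L^2}.
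$$
By Lemma \ref{entropy}, such indices contribute at most $2304L^2\log\cR$ to $\cE$. The other indices of Case 2 are handled by reversing the order of the coordinates. Thus $\cE_2\le4608L^2\log\cR$. Together with (\ref{E1}), this proves (\ref{rem}) with $1/c=57600+9216L^2$.

Now let $\alpha_j=\alpha$ for all $j$ and $R^2=\lambda R$. Then $s_j=\alpha(\lambda-1)$, and $R$ is the Gram matrix of unit vectors $v_j\in\R^{d/\lambda}$ with $\sum_jv_jv_j^T=\lambda I$. For such vectors and integrable $g\ge0$, the geometric Brascamp--Lieb inequality \cite{Ba} states that
$$
\int\prod_jg(\ip{v_j}x)^{1/\lambda}dx\le\Big(\int_\R g\Big)^{d/\lambda}.
$$
Take $g(t)=|t|^{\lambda\alpha}\varphi(t)$ and put $\chi(t)=\log\E[|Z|^t]$. We obtain
$$
\log\cR\le d\alpha\Big(\frac{\chi(\lambda\alpha)}{\lambda\alpha}-\frac{\chi(\alpha)}\alpha\Big).
$$
Since $\chi''(t)=\sum_{n\ge0}(t+1+2n)^{-2}\le\frac3{2(1+t)}$, we have
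$$
\Big(\frac{\chi(t)}t\Big)'=\frac1{t^2}\int_0^tu\chi''(u)\,du\le\frac3{2(1+t)}.
$$
Therefore $\log\cR\le\frac32d\alpha\log\frac{1+\lambda\alpha}{1+\alpha}=\frac32\cE$. \qed

The polarization inequality of \cite{MO1} inherits the remainder.

\begin{cor}
For any unit vectors $v_1,\dots,v_d$ in a Euclidean space,
$$
\max_{|x|=1}\prod_{j=1}^d|\ip{v_j}x|\ge d^{-d/2}\prod_{j=1}^d\Big(\sum_{i=1}^d\ip{v_i}{v_j}^2\Big)^c.
$$
\end{cor}

\pf We use Frenkel's limiting argument \cite{Fr}. Let $M$ be the maximum, and let $X_j=\ip{v_j}G$ with $G$ standard Gaussian. For $\alpha_j=\alpha$, the left side of (\ref{rem}) is at most $M^\alpha\E[|G|^{d\alpha}]$. Take $\alpha$-th roots and let $\alpha\to\infty$. By Stirling's formula, $(\E[|G|^{d\alpha}]/\E[|Z|^\alpha]^d)^{1/\alpha}\to d^{d/2}$. \qed

\noindent{\bf Proof of Theorem \ref{main2}.} Replacing nonreal zeros by their real parts strictly decreases the left side of (\ref{poly}). So we may assume that $P_j$ has real zeros $r_{j1}\le\dots\le r_{jk_j}$. Let $z_{j1}<\dots<z_{jk_j}$ be the zeros of some minimizer for $\tau(k_j,\alpha_j)$. Represent $R$ as the Gram matrix of unit vectors $v_j\in\R^d$. Let $\mathcal Q$ be the ratio of the left side of (\ref{poly}) to the right side, and put
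$$
W_j=\sum_lw_{jl},\qquad Y(w)=\sum_\iota(z_\iota-r_\iota)w_\iota+\sum_{i<j}\rho_{ij}W_iW_j.
$$

Assume first that $R$ is nonsingular and each $P_j$ has simple zeros. By (\ref{dens}),
$$
\pi e^Y=f\varphi\kappa\prod_j\exp\Big\{\sum_lz_{jl}w_{jl}-\frac12W_j^2\Big\}.
$$
Fix $x$ in a chamber. The signs of $\ip{v_j}x-r_{jl}$, $l=1,\dots,k_j$, are those of $t-z_{jl}$ for some real $t$, because both sequences of zeros are increasing. By Lemma \ref{const}, the integral of $\pi e^Y$ over $w$ is therefore $f(x)\varphi(x)/\prod_j\tau(k_j,\alpha_j)$. Thus $\mathcal Q=\E[e^Y]$. By (\ref{rel}), $Y$ is integrable and $\E[Y]=0$. Hence
\begin{equation}\label{deficit}
\mathcal Q-1\ge\iint(e^Y-1-Y)\,\pi\,dw\,dx\ge0,
\end{equation}
and the first inequality is an equality in this case.

In general, define $\pi$ by (\ref{dens}), and approximate the $v_j$ by independent unit vectors and the zeros by distinct ones. Then $\mathcal Q$ converges, and $\pi$ and $Y$ converge almost everywhere. By Fatou's lemma, (\ref{deficit}) remains valid. This proves (\ref{poly}).

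Suppose that $\mathcal Q=1$. Since $\pi>0$ on a nonempty open set, (\ref{deficit}) forces the polynomial $Y$ to vanish identically. So $r_\iota=z_\iota$ for all $\iota$, and $\rho_{ij}=0$ for $i\ne j$. For $d=1$, this shows that the minimizer is unique. For general $d$, it gives the stated condition for equality, which is clearly also sufficient. \qed

We turn to the extension. For a nonzero real polynomial $F$ on $\R^N$, let $\|F\|_p$ be its norm in $L^p(\varphi\,dx)$, and define
$$
\delta_p(F)=\inf\{\|F+Q\|_p:\ Q\mbox{ is a polynomial and }\deg Q<\deg F\},
$$
where $\deg0=-\infty$. An example in \cite{LHS} shows that $\E[X_1^2X_2^2X_3^2]$ can be smaller than $\E[X_1^2]\E[X_2^2X_3^2]$. Thus factors cannot be split off one at a time in (\ref{GPI}). They can be, once $\|\cdot\|_p$ is replaced by $\delta_p$.

\begin{thm}\label{ext}
Let $p\ge1$. For every unit vector $v\in\R^N$, every $k\in\mathbb N$ and every nonzero polynomial $F$,
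\begin{equation}\label{split}
\delta_p(\ip v\cdot^kF)\ge\tau(k,p)^{1/p}\,\delta_p(F).
\end{equation}
Consequently, if $(X_1,\dots,X_d)$ is a centered Gaussian vector with unit variances and $Q$ is any polynomial of total degree less than $k_1+\dots+k_d$, then
\begin{equation}\label{lower}
\E\big[|X_1^{k_1}\cdots X_d^{k_d}+Q(X_1,\dots,X_d)|^p\big]\ge\prod_{j=1}^d\tau(k_j,p).
\end{equation}
\end{thm}

\pf Use the coupling with $d=1$, $\alpha_1=p$ and $P_1=T=T_{k,p}$. For a polynomial $g$ of one variable, let $\mathcal Ag(y)=\E[g(x)/T(x)\mid y]$. By Jensen's inequality and Lemma \ref{const},
\begin{equation}\label{A}
\|\mathcal Ag\|_p^p\le\E\big[|g(x)/T(x)|^p\big]=\frac{\|g\|_p^p}{\tau(k,p)}.
\end{equation}
For fixed $(a,y)$, the polynomial $T(z)(\Phi(z)-y)$ has degree $k+1$, and its zeros are the $k+1$ points of $\Phi^{-1}(y)$. Integrating over a large circle, we get
$$
\sum_{x\in\Phi^{-1}(y)}\frac{x^n}{T(x)J(x)}=\frac1{2\pi i}\oint\frac{z^n\,dz}{T(z)(\Phi(z)-y)}=\sum_{m\ge0}\frac{y^m}{2\pi i}\oint\frac{z^n\,dz}{T(z)\Phi(z)^{m+1}}.
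$$
Since $T(z)\Phi(z)^{m+1}\sim z^{k+m+1}$ at infinity, the coefficient of $y^m$ is $0$ for $m>n-k$ and $1$ for $m=n-k$. All coefficients are polynomials in $a$, so we may average over $a$. Thus $\mathcal A$ maps $t^n$ to $0$ if $n<k$, and to a monic polynomial of degree $n-k$ otherwise.

Rotate so that $v$ is the first coordinate vector, and let $\mathcal A$ act on the first variable $t_1$. If $\deg Q<k+\deg F$, then $\mathcal A(t_1^kF+Q)-F$ has degree less than $\deg F$. So (\ref{A}) and Fubini's theorem give (\ref{split}). Induction on $d$ gives (\ref{lower}). \qed

In particular, $\E[(X_1\cdots X_d+Q)^{2m}]\ge\prod_j\E[X_j^{2m}]$ whenever $\deg Q<d$.

Theorems \ref{main2} and \ref{ext} suggest that $\|F_1F_2\|_p\ge\delta_p(F_1)\delta_p(F_2)$ might hold for all polynomials in several variables. This is true for $p=2$. Indeed, $\delta_2(F)$ is the apolar norm of the leading form of $F$, and Bombieri's inequality \cite{BBEM} says that this norm is supermultiplicative (cf.\ also \cite{MNPP}). By (\ref{split}), it is also true for every $p\ge1$ when the leading form of $F_1$ is a power of a linear form. In general it fails.

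\begin{pro}\label{counter}
For every sufficiently large $p$, there are polynomials $F_1,F_2$ with $\|F_1F_2\|_p<\delta_p(F_1)\delta_p(F_2)$.
\end{pro}

\pf We first solve a limiting problem in finitely many Gaussian variables, and then realize it by polynomials. A tilde denotes an independent copy.

\emph{Step 1.} Let $U,W,Z$ be independent standard Gaussian variables, and put
$$
B=U+\beta_pW+\gamma_pZ,\qquad \beta_p^2=\frac6{p-1},\qquad \gamma_p^2=\frac{12}{(p-1)^2}+\frac8{(p-1)^3}.
$$
For functions $g=g(U,W)$ and $h=h(U,W)$, let
$$
\mathcal N_p(g,h)=\|(\tilde g+B\tilde h)(g-\tilde Bh)\|_p.
$$
Let $M$ be large, let $\varepsilon=M^{-4}/256$, and take
$$
g=1_{\{|U|\le M,\,|W|\le M\}}\big(1-\varepsilon1_{\{|U|<1/4\}}\big),\qquad h=M^{-2}Ug.
$$
Since $\mathbf P(|U|<1/4)<1/5$, we can fix $M$ so that $\E[g]\ge1-\varepsilon/4$. On the other hand,
$$
(\tilde g+U\tilde h)(g-\tilde Uh)=g\tilde g\,(1-M^{-4}U^2\tilde U^2)\in[0,1-\varepsilon].
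$$
As $p\to\infty$,
$$
\|(B-U)1_{\{|W|\le M\}}\|_p\le\beta_pM+\gamma_p\|Z\|_p\to0.
$$
The functions $g$ and $h$ are bounded and vanish unless $|U|,|W|\le M$. By independence of the two copies, $\limsup_p\mathcal N_p(g,h)\le1-\varepsilon<\E[g]^2$. Fix a large $p>3$ and divide $g$ and $h$ by $\E[g]$. Now $\E[g]=1$, $h$ is odd in $U$, and $\mathcal N_p(g,h)<1$.

The functions $e_s=\exp(s_1U+s_2W-|s|^2/2)$, $s\in\R^2$, span a dense subspace of $L^{2p}(U,W)$, and $\mathcal N_p$ is continuous in the $L^{2p}$ norms of $g$ and $h$. So we may assume that $g$ is a finite combination of the $e_s$ with coefficients summing to $1$, and that $h$ is a finite combination of differences $e_s-e_{\bar s}$, where $\bar s=(-s_1,s_2)$.

\emph{Step 2.} Consider $3n$ variables $t=(t_{li})$, where $l\le n$ and $i\le3$. Let $\Pi=\prod t_{li}$, and let $\nu$ be the probability measure with density $|\Pi|^p\varphi/\|\Pi\|_p^p$. Under $\nu$, the $t_{li}$ are independent and symmetric, with $\E[t_{li}^2]=p+1$ and $\E[t_{li}^{-2}]=1/(p-1)$. Hence the variables
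$$
\sigma_{li}=\frac{\sqrt{p-1}}{t_{li}},\qquad \omega_{li}=\frac1{\sqrt2}\Big(t_{li}-\frac{p-1}{t_{li}}\Big)
$$
are centered and orthonormal. They belong to $L^q(\nu)$ for $q<p+1$. Put
$$
U_l=\sigma_{l1}\sigma_{l2}\sigma_{l3},\qquad W_l=\frac{\omega_{l1}\sigma_{l2}\sigma_{l3}+\sigma_{l1}\omega_{l2}\sigma_{l3}+\sigma_{l1}\sigma_{l2}\omega_{l3}}{\sqrt3},
$$
$$
B_l=\frac{t_{l1}t_{l2}t_{l3}}{(p-1)^{3/2}}=\prod_{i=1}^3\Big(\sigma_{li}+\sqrt{\tfrac2{p-1}}\,\omega_{li}\Big).
$$
Then $(U_l,W_l,B_l)$ is centered and has the covariance matrix of $(U,W,B)$. Define
$$
B^{(n)}=\frac1{\sqrt n}\sum_{l=1}^nB_l,\qquad e_s^{(n)}=\prod_{l=1}^n\Big(1+\frac{s_1U_l+s_2W_l}{\sqrt n}\Big),
$$
and obtain $g_n,h_n$ from $g,h$ by replacing each $e_s$ with $e_s^{(n)}$.

The product $t_{l1}t_{l2}t_{l3}U_l$ is constant, and $t_{l1}t_{l2}t_{l3}W_l$ is a quadratic polynomial. Therefore $\Pi g_n$ is a polynomial with leading form $\Pi$, and $\Pi h_n$ is a polynomial of degree at most $3n-3$. Thus
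$$
F_1=\tilde\Pi\,(\tilde g_n+B^{(n)}\tilde h_n),\qquad F_2=\Pi\,(g_n-\tilde B^{(n)}h_n)
$$
are polynomials of degree $3n$ in $(t,\tilde t)$. If $\deg Q<3n$, then for fixed $\tilde t$ the polynomial $F_2+Q$ has leading form $\Pi$ in $t$. So (\ref{lower}) gives $\delta_p(F_2)\ge\|\Pi\|_p$, and likewise $\delta_p(F_1)\ge\|\Pi\|_p$. Consequently,
\begin{equation}\label{last}
\frac{\|F_1F_2\|_p}{\delta_p(F_1)\delta_p(F_2)}\le\big\|(\tilde g_n+B^{(n)}\tilde h_n)(g_n-\tilde B^{(n)}h_n)\big\|_{L^p(\nu\otimes\nu)}.
\end{equation}

By the central limit theorem and the law of large numbers, $(B^{(n)},g_n,h_n)$ converges in law to $(B,g,h)$. For $p<q<p+1$, each factor of $e_s^{(n)}$ has $q$-th absolute moment $1+O(1/n)$, so $e_s^{(n)}$ is bounded in $L^q(\nu)$. Every moment of $B^{(n)}$ is bounded in $n$. By H\"older's inequality and the independence of $t$ and $\tilde t$, the product in (\ref{last}) is bounded in $L^{q'}$ for some $q'>p$. Hence the right side of (\ref{last}) tends to $\mathcal N_p(g,h)<1$. \qed

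\end{document}
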